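# The maximal theorem for weighted analytic tent and mixed norm spaces, from the scalar Hardy–Littlewood theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguilar-Hernández, Mas, Peláez and Rättyä proved that the non-tangential maximal operator is bounded on the analytic tent spaces and the average radial integrability spaces induced by any radial weight. Their proof combines a vector-valued maximal theorem of Fefferman–Stein type with a partition of cones. We give a short proof that uses neither. It treats both kinds of space and all exponents $0<p,q<\infty$ at once. The only maximal inequality it uses is the scalar, unweighted $L^2$ theorem of Hardy and Littlewood.

## 1. Introduction

Let $\mathbb D$ be the unit disc, $\mathbb T$ its boundary, $m$ normalized arc length and $dA$ normalized area. For $0<M<\infty$ and $a\in\overline{\mathbb D}$, put

$$
\Gamma_M(a)=\{z\in\mathbb D:\ |\arg z-\arg a|<M(|a|-|z|)\},\qquad N_Mf(a)=\sup_{z\in\Gamma_M(a)}|f(z)|.
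$$

Differences of arguments are taken modulo $2\pi$, and $\sup\emptyset=0$. It will not matter whether the origin is counted as a point of a cone. The function $N_Mf$ is lower semicontinuous away from the origin, hence Borel.

A radial weight is a nonnegative $\omega\in L^1(\mathbb D)$ with $\omega(z)=\omega(|z|)$. For $0<p,q<\infty$ it defines the quasinorms

$$
\|F\|_{L^q_p(\omega)}^q=\int_{\mathbb T}\Big(\int_0^1|F(r\xi)|^p\,\omega(r)\,r\,dr\Big)^{q/p}dm(\xi),
$$

$$
\|F\|_{T^q_p(\omega)}^q=\int_{\mathbb T}\Big(\int_{\Gamma_1(\xi)}|F(z)|^p\,\frac{\omega(z)\,dA(z)}{1-|z|}\Big)^{q/p}dm(\xi).
$$

We reprove the main theorem of [1] (Theorem 1.1, in the precise form of Theorems 2.1 and 2.2).

**Theorem 1** (Aguilar-Hernández, Mas, Peláez, Rättyä). *Let $0<p,q,M<\infty$. There is $C=C(p,q,M)$ such that, for every radial weight $\omega$ and every $f$ analytic in $\mathbb D$,*

$$
\|N_Mf\|_{L^q_p(\omega)}\le C\|f\|_{L^q_p(\omega)},\qquad \|N_Mf\|_{T^q_p(\omega)}\le C\|f\|_{T^q_p(\omega)}.
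$$

### The known proof

The only earlier proof I know is the one in [1]. Recent applications, such as [7], quote the result from there. That proof has two parts.

First, the inner integrals are approximated by finite sums. For tent spaces this uses a two-parameter partition of each cone into differences of smaller cones.

Second, the sums are estimated by a theorem quoted from Pavlović's book [8, Theorem 7.2 and the comment following it]. For log-subharmonic functions $h_j$ continuous on $\overline{\mathbb D}$, and $0<s<\infty$, it states that

$$
\int_{\mathbb T}\Big(\sum_jN_Mh_j\Big)^sdm\le C(s,M)\int_{\mathbb T}\Big(\sum_jh_j\Big)^sdm. \tag{1}
$$

The analytic difficulty lies in (1), which is a version of the Fefferman–Stein vector-valued maximal inequality [2]. The proof in [2] uses a Calderón–Zygmund decomposition, interpolation, a weighted maximal inequality and duality. Other standard proofs use $A_p$ extrapolation or vector-valued singular integrals [3]. One could shorten [1] by quoting a continuous-parameter Fefferman–Stein inequality, but the difficulty would remain in the quoted result.

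### What is new

The proof below removes both parts. It has no discretization and quotes no vector-valued or weighted inequality. It uses no interpolation or duality, and it does not distinguish cases of $p$ and $q$.

The idea is to take maxima along a logarithmic spiral and to regard the vector-valued maximal function $V$ as a function on the whole disc. Then $V$ is itself log-subharmonic. A stopping argument on a single spiral moves a power of $V$ *inside* the maximal operator, where the scalar theorem can handle it. This is inequality (4) below.

Both halves of Theorem 1 are special cases of the following statement. For a positive Borel measure $\mu$ on $\mathbb D$ that is finite on compact sets, write

$$
\|F\|_\mu^q=\int_{\mathbb T}\Big(\int_{\mathbb D}|F(w\xi)|^p\,d\mu(w)\Big)^{q/p}dm(\xi).
$$

**Theorem 2.** *Let $0<p,q,M<\infty$ and $s=q/p$. For every such $\mu$ and every $f$ analytic in $\mathbb D$,*

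$$
\|N_Mf\|_\mu^q\le(2^{s+1}K)^{s+1}\|f\|_\mu^q,
$$

*where $K$ depends only on $M$.*

Three ideas are borrowed. Viewing the dilates of $|f|^p$ as a family of log-subharmonic functions comes from [1]. The stopping argument is in the spirit of the Garsia–Neveu lemma for increasing processes [4, 6], although no probability is used. Dividing by the modulus of an outer function is a classical Hardy space device.

## 2. Two classical facts

For $\varphi\in C(\mathbb T)$, let $P[\varphi]$ be its continuous harmonic extension to $\overline{\mathbb D}$.

**Fact A** (Hardy and Littlewood [5]; see [10, Chapter 11]). *For each $A\ge1$ there is $K_A$ such that, for all $\varphi\in C(\mathbb T)$,*

$$
\int_{\mathbb T}\ \sup_{|z-\xi|\le A(1-|z|)}|P[\varphi](z)|^2\,dm(\xi)\le K_A\int_{\mathbb T}|\varphi|^2\,dm.
$$

Let $\mathcal L$ be the class of continuous functions $h:\overline{\mathbb D}\to[0,\infty)$ for which $\log h$ is subharmonic in $\mathbb D$. We allow $h\equiv0$. A *continuous family* in $\mathcal L$ is a family $(h_w)_{w\in W}\subset\mathcal L$, where $W$ is a compact metric space and $h_w(z)$ is jointly continuous in $(w,z)$.

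**Fact B** (see [9, Chapter 2]). *The members of $\mathcal L$ are subharmonic. The class contains $|g|$ for $g$ analytic near $\overline{\mathbb D}$, and $\exp P[\varphi]$ for real $\varphi\in C(\mathbb T)$. It is closed under products, positive powers and the substitutions $z\mapsto\sigma z$ with $|\sigma|\le1$. If $(h_w)$ is a continuous family in $\mathcal L$ and $\mu$ is a finite positive Borel measure on $W$, then $\max_wh_w$ and $\int h_w\,d\mu(w)$ belong to $\mathcal L$.*

For the last assertion, recall that $\log h$ is subharmonic if and only if $|e^Q|h$ is subharmonic for every complex polynomial $Q$ [9, §2.6]. The sub-mean-value inequality for $|e^Q|h_w$ passes to maxima and to integrals in $w$.

## 3. The maximal function along a spiral

Fix $b\in\mathbb R$ and consider the compact spiral

$$
S=S_b=\{e^{-(1+ib)t}:0\le t<\infty\}\cup\{0\}.
$$

For continuous $h\ge0$ on $\overline{\mathbb D}$, define

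$$
Rh(z)=R_bh(z)=\max_{\sigma\in S}h(\sigma z),\qquad z\in\overline{\mathbb D}.
$$

Put $A=\sqrt{1+b^2}$ and $K=K_A$. Since $|1-e^{-(1+ib)t}|\le A\int_0^te^{-x}\,dx$, every $\sigma\in S$ satisfies $|1-\sigma|\le A(1-|\sigma|)$. If $h\in\mathcal L$, then $\sqrt h$ is subharmonic, so $\sqrt h\le P[\sqrt h\,]$. Fact A therefore gives

$$
\int_{\mathbb T}Rh\,dm\le K\int_{\mathbb T}h\,dm,\qquad h\in\mathcal L. \tag{2}
$$

**Proposition.** *Let $(u_w)_{w\in W}$ be a continuous family in $\mathcal L$, let $\mu$ be a finite positive Borel measure on $W$, and set*

$$
U(z)=\int u_w(z)\,d\mu(w),\qquad V(z)=\int Ru_w(z)\,d\mu(w),\qquad z\in\overline{\mathbb D}.
$$

*Then, for every $0<s<\infty$,*

$$
\int_{\mathbb T}V^s\,dm\le(2^sK)^{s+1}\int_{\mathbb T}U^s\,dm. \tag{3}
$$

*Proof.* By Fact B and compactness, $(Ru_w)$ is a continuous family in $\mathcal L$. Hence $V\in\mathcal L$. All integrands below are continuous on compact sets, so all integrals are finite.

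**Step 1.** We claim that, for every $\xi\in\mathbb T$,

$$
\Big(\frac{V(\xi)}2\Big)^{s+1}\le\int R(u_wV^s)(\xi)\,d\mu(w). \tag{4}
$$

Let $\lambda=V(\xi)/2$. We may assume $\lambda>0$. Follow the spiral $\xi S$ from $\xi$ to $0$, and let $a$ be the first point at which $V\le\lambda$.

Before $a$ we have $V>\lambda$, so $u_w\le\lambda^{-s}u_wV^s$ there. The rest of the spiral is $aS$, where $u_w\le Ru_w(a)$. Thus, for every $w$,

$$
Ru_w(\xi)\le Ru_w(a)+\lambda^{-s}R(u_wV^s)(\xi).
$$

If there is no such point $a$, the same inequality holds without the first term. Integrating in $w$, and using $V(a)\le\lambda$ when $a$ exists, we get

$$
2\lambda\le\lambda+\lambda^{-s}\int R(u_wV^s)(\xi)\,d\mu(w).
$$

This is (4).

**Step 2.** Let $\varepsilon>0$ and $\Phi=\exp P[\log(U+\varepsilon)]$. Then $\Phi=U+\varepsilon$ on $\mathbb T$, and both $\Phi$ and $1/\Phi$ belong to $\mathcal L$. Put

$$
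B=\int R(u_wV^s/\Phi)\,d\mu(w).
$$

The functions $\Phi^s$ and $u_wV^s/\Phi$ belong to $\mathcal L$. So (2) and Fubini's theorem give

$$
\int_{\mathbb T}(R\Phi)^s\,dm\le K\int_{\mathbb T}(U+\varepsilon)^s\,dm,\qquad
\int_{\mathbb T}B\,dm\le K\int_{\mathbb T}\frac{UV^s}{U+\varepsilon}\,dm\le K\int_{\mathbb T}V^s\,dm.
$$

Since $R(gh)\le Rg\cdot Rh$, inequality (4) implies $(V/2)^{s+1}\le R\Phi\cdot B$ on $\mathbb T$. Raise this to the power $s/(s+1)$, integrate, and apply Hölder's inequality:

$$
\begin{aligned}
2^{-s}\int_{\mathbb T}V^s\,dm
&\le\Big(\int_{\mathbb T}(R\Phi)^s\,dm\Big)^{\frac1{s+1}}\Big(\int_{\mathbb T}B\,dm\Big)^{\frac s{s+1}}\\
&\le K\Big(\int_{\mathbb T}(U+\varepsilon)^s\,dm\Big)^{\frac1{s+1}}\Big(\int_{\mathbb T}V^s\,dm\Big)^{\frac s{s+1}}.
\end{aligned}
$$

The last factor is finite, and we may assume it is nonzero. Divide by it, raise to the power $s+1$, and let $\varepsilon\to0$. This proves (3). ∎

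## 4. Proofs of the theorems

*Proof of Theorem 2.* We first show that

$$
N_Mf(a)\le\max_{\sigma\in S_M\cup S_{-M}}|f(\sigma a)|,\qquad a\in\mathbb D. \tag{5}
$$

Every nonzero $z\in\Gamma_M(a)$ has the form $z=ae^{-\zeta}$ with $\zeta=t+i\theta$, $t>0$ and

$$
|\theta|<M|a|(1-e^{-t})\le Mt.
$$

The function $\zeta\mapsto f(ae^{-\zeta})$ is analytic near the closed sector $|\theta|\le Mt$ and tends to $f(0)$ at infinity in that sector. By the maximum principle, its modulus in the sector is at most its supremum on the two boundary rays $\zeta=(1\pm iM)t$. This proves (5).

Now fix $0<\rho<1$. Let $W=\{|w|\le\rho\}$ and $u_w(z)=|f(wz)|^p$. This is a continuous family in $\mathcal L$. Let $U$ and $V_\pm$ be the functions in the Proposition for the measure $\mu|_W$ and $b=\pm M$. By (5), with $a=w\xi$,

$$
\int_WN_Mf(w\xi)^p\,d\mu(w)\le V_+(\xi)+V_-(\xi),\qquad\xi\in\mathbb T.
$$

Using $(x+y)^s\le2^s(x^s+y^s)$ and (3), we obtain

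$$
\int_{\mathbb T}\Big(\int_WN_Mf(w\xi)^p\,d\mu(w)\Big)^sdm(\xi)
\le2^{s+1}(2^sK)^{s+1}\int_{\mathbb T}U^s\,dm
\le(2^{s+1}K)^{s+1}\|f\|_\mu^q,
$$

where $K=K_{\sqrt{1+M^2}}$. Let $\rho\uparrow1$ and apply monotone convergence. ∎

*Proof of Theorem 1.* If $\mu$ is the measure $\omega(r)\,r\,dr$ on the segment $[0,1)$, then $\|\cdot\|_\mu=\|\cdot\|_{L^q_p(\omega)}$. If

$$
d\mu(w)=\mathbf 1_{\Gamma_1(1)}(w)\,\frac{\omega(w)\,dA(w)}{1-|w|},
$$

then $\|\cdot\|_\mu=\|\cdot\|_{T^q_p(\omega)}$, because $\Gamma_1(\xi)=\xi\,\Gamma_1(1)$ and $\omega$ is radial. Both measures are finite on compact subsets of $\mathbb D$, so Theorem 2 applies. ∎

**Remark.** The inequality quoted in [1] is also a consequence of this argument. By the maximum principle for subharmonic functions, (5) holds with any $h\in\mathcal L$ in place of $|f|$ and with $a\in\mathbb T$. The Proposition, applied to counting measure on a finite set, then gives (1) for finite sums. Monotone convergence extends it to infinite sums.

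## References

1. T. Aguilar-Hernández, A. Mas, J. Á. Peláez and J. Rättyä, *Maximal theorems for weighted analytic tent and mixed norm spaces*, arXiv:2407.08387 (2024).
2. C. Fefferman and E. M. Stein, *Some maximal inequalities*, Amer. J. Math. 93 (1971), 107–115.
3. J. García-Cuerva and J. L. Rubio de Francia, *Weighted Norm Inequalities and Related Topics*, North-Holland, 1985.
4. A. M. Garsia, *Martingale Inequalities: Seminar Notes on Recent Progress*, Benjamin, 1973.
5. G. H. Hardy and J. E. Littlewood, *A maximal theorem with function-theoretic applications*, Acta Math. 54 (1930), 81–116.
6. E. Lenglart, D. Lépingle and M. Pratelli, *Présentation unifiée de certaines inégalités de la théorie des martingales*, Séminaire de Probabilités XIV, Lecture Notes in Math. 784, Springer, 1980, 26–48.
7. J. Pan, C. Tong and Z. Yuan, *Cesàro-type operators on average radial integrability spaces induced by doubling weights*, arXiv:2609.24216 (2026).
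8. M. Pavlović, *Function Classes on the Unit Disc: An Introduction*, De Gruyter Studies in Mathematics 52, De Gruyter, 2014.
9. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
10. W. Rudin, *Real and Complex Analysis*, 3rd ed., McGraw-Hill, 1987.
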